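\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oO}{\overline{\mathcal{O}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\dR}{\mathrm{dR}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Telescopers for Rational Functions in Any Number of Variables, and Picard's Problem}
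\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which rational functions of a parameter and any number of continuous, discrete and $q$-discrete variables have a differential, recurrence or $q$-recurrence telescoper. Unless all operators are derivations, testing the criteria is equivalent to Picard's problem of deciding whether a rational function of the continuous variables is a sum of partial derivatives. We solve Picard's problem in three variables, using $p$-adic Hodge theory to bound denominators. The existence of telescopers is therefore decidable for up to three continuous variables together with any number of discrete and $q$-discrete ones. We also describe all minimal recurrence and $q$-recurrence telescopers.
\end{abstract}

\section{Introduction}\label{SECT:intro}
An algorithm for creative telescoping can terminate only if a telescoper exists. For rational functions of two variables, Chen and Singer~\cite{CS} expressed the obstruction in terms of residues and obtained existence criteria for all nine combinations of derivations, shifts and $q$-shifts. Here we remove the restriction on the number of variables.

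A special case shows the method. Let $k$ be an algebraically closed field of characteristic zero, let $f\in k(t,x_1,\dots,x_n)$, and look for a recurrence operator $L$ in $t$ such that $L(f)$ is a sum of derivatives in the $x_i$. Expand $f$ in partial fractions with respect to the \emph{parameter} $t$:
\[f=f_0+\sum_p f_p .\]
Here $f_0$ is a sum of products $r(t)g(x)$, and $f_p$ is the polar part at an irreducible polynomial $p$ involving both $t$ and $x$. The function $f_0$ satisfies a recurrence. The shifts of each $p$ are pairwise distinct, so no recurrence can remove the $f_p$ unless they are sums of derivatives already. When discrete variables are present, a shift of $p$ in $t$ may be undone by shifts in these variables. The question then reappears for the stabilizer of $p$, a smaller group of shifts, and we can use induction.

To state the problem in general, let $F=k(t,x,y)$ with $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$, and fix $q\in k^*$ not a root of unity. For a variable $v$, write $D_v$ for $\partial/\partial v$, $S_v$ for the shift $v\mapsto v+1$, and $Q_v$ for the $q$-shift $v\mapsto qv$. A \emph{type} consists of $n$, $m$, and operators $\partial_t\in\{D_t,S_t,Q_t\}$ and $\sigma_j\in\{S_{y_j},Q_{y_j}\}$. The elements of
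\[\cE=\sum_{i=1}^n D_{x_i}F+\sum_{j=1}^m(\sigma_j-1)F\]
are called \emph{exact}.
\begin{center}
\begin{minipage}{10.5cm}
\underline{Existence Problem.} \emph{Given $f\in F$, determine whether there is a nonzero $L\in k(t)\langle\partial_t\rangle$, called a telescoper, with $L(f)\in\cE$.}
\end{minipage}
\end{center}
It is tied to a much older question~\cite[pp.~475--479]{PS}.
\begin{center}
\begin{minipage}{10.5cm}
\underline{Picard's Problem in $n$ variables.} \emph{Given $h\in K(x)$, with $K$ of characteristic zero, decide whether $h\in\sum_{i=1}^n D_{x_i}K(x)$.}
\end{minipage}
\end{center}
In statements about algorithms, coefficient fields are explicitly given finitely generated extensions of $\bQ$, or algebraic closures of these, and are part of the input.

Telescopers always exist for the \emph{purely differential} types, those with $\partial_t=D_t$ and $m=0$~\cite{Zeil}. The case $n+m=1$ is due to Abramov and Le~\cite{AL}, Le~\cite{Le}, and Chen and Singer~\cite{CS}. The case $n+m=2$ was settled by Chen, Hou, Labahn and Wang~\cite{CHLW}, Chen, Du, Wang and Zhu~\cite{CDWZ}, and Chen, Feng, Ma and Singer~\cite{CFMS}. In any number of variables, Chen, Du and Fang~\cite{CDF} solved the problem when all operators are ordinary shifts, and Chen, Du, Fang and Wang~\cite{CDFW} decided exactness when $n=0$. Picard solved his problem for $n=2$. The case $n=3$ is the one he posed, and it is recorded as open in~\cite{CDFW}; see~\cite{CCW} for the known case of a smooth polar surface.

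Our results are the following.
\begin{enumerate}
\item \emph{Criteria for every type.} For $\partial_t\in\{S_t,Q_t\}$, a function has a telescoper if and only if, modulo $\cE$, it is a $k(t)$-linear combination of eigenfunctions of shifts or $q$-shifts that move $t$ (Theorem~\ref{THM:shift} and Corollary~\ref{COR:form}). For $\partial_t=D_t$, the condition is that finitely many Picard--Fuchs operators have only apparent singularities outside $k$ (Theorem~\ref{THM:diff}).
\item \emph{Equivalence.} For every type that is not purely differential, the Existence Problem is algorithmically equivalent to Picard's Problem in $n$ variables (Theorem~\ref{THM:equiv}).
\item \emph{Decidability.} Picard's Problem is decidable for $n\le3$ (Theorem~\ref{THM:picard}). Hence so is the Existence Problem for $n\le 3$ and all $m$.
\end{enumerate}
None of these results depends on a conjecture. For $n\ge4$ the criteria and the equivalence hold, but we do not prove decidability (see Remark~\ref{RE:open}). We make no claims about efficiency.

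Our use of orbits and stabilizers of polynomials follows~\cite{CDF,CDFW}. The question answered by Theorem~\ref{THM:diff} is a separability problem in the sense of~\cite{CFMS,CFLSW}. Theorem~\ref{THM:picard} rests on deciding whether a de Rham class on a surface is a linear combination of divisor classes. Simpson~\cite{Simpson} studied the corresponding question for a topological class with rational coefficients. Poonen, Testa and van Luijk~\cite{PTvL} compute the whole N\'eron--Severi group assuming the Tate conjecture. We avoid the conjecture by testing one class without computing that group.

Section~\ref{SECT:res} defines the residues and reduces exactness to Picard's Problem. Section~\ref{SECT:surf} solves that problem in three variables. Section~\ref{SECT:tele} contains the existence criteria, the equivalence, and a characterization of the recurrence operators that occur as telescopers. The Appendix proves an integrality statement used in Section~\ref{SECT:surf}.

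\section{Residues}\label{SECT:res}
Let $G=\langle\sigma_1,\dots,\sigma_m\rangle$. Put $\Gamma=G$ if $\partial_t=D_t$, and $\Gamma=G\times\langle\partial_t\rangle$ otherwise. Then $\Gamma=\Gamma_+\times\Gamma_\times$, where the factors consist of the shifts and of the $q$-shifts. An \emph{axis} is a member of some basis of $\Gamma_+$ or of $\Gamma_\times$. A subgroup of $\Gamma$ is \emph{closed} if it is the product of a direct summand of $\Gamma_+$ and a direct summand of $\Gamma_\times$. Closed subgroups have bases consisting of axes, their intersections are closed, and a proper inclusion between them increases the rank.

Let $A$ be the ring obtained from $k[t,x,y]$ by inverting the $q$-shifted variables. A \emph{prime} is an irreducible element of $A$, taken up to units. We write $p\notin k[t]$ if no associate of $p$ lies in $k[t]$. The stabilizer of a prime $p$ in a subgroup $\Lambda\subset\Gamma$ is denoted by $\Lambda_p$. The next lemma goes back to Sato for shifts and is~\cite[Proposition~4.3]{CDFW} in the mixed case.

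\begin{lemma}\label{LM:closed}
If $\Lambda$ is closed, then so is $\Lambda_p$.
\end{lemma}
\begin{proof}
We may take $\Lambda=\Gamma$. Suppose that $(\gamma_+\gamma_\times)^N\in\Gamma_p$ with $\gamma_+\in\Gamma_+$, $\gamma_\times\in\Gamma_\times$ and $N\ge1$. This element preserves the set of monomials in the $q$-shifted variables that occur in $p$, so it multiplies $p$ by a constant $c$. On $A$, the operator $\gamma_+$ is locally unipotent and $\gamma_\times$ is diagonalizable with eigenvalues in $q^{\bZ}$. If $p_j\neq0$ is the component of $p$ for the eigenvalue $q^j$, then $q^{jN}\gamma_+^Np_j=cp_j$. Hence $c=q^{jN}$ and $\gamma_+p_j=p_j$. Only one $j$ can occur, so $\gamma_+$ and $\gamma_\times$ lie in $\Gamma_p$.
\end{proof}

\subsection{Polar parts}
Let $\gamma$ be an axis. After a unimodular linear change of the shifted variables, or a unimodular monomial change of the $q$-shifted ones, $\gamma$ becomes $S_u$ or $Q_u$ for one of the new variables $u$. We fix such a change and call $u$ the \emph{coordinate} of $\gamma$.

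Let $u$ be such a coordinate or one of the original variables. Write $F=F'(u)$, where $F'$ is generated by the remaining variables. Put $P^u=F'[u,u^{-1}]$ if $u$ is $q$-shifted, and $P^u=F'[u]$ otherwise. A prime \emph{involves} $u$ if it is not a unit of $P^u$. If $u$ is the coordinate of $\gamma$, then $F'$ is the fixed field of $\gamma$, and the primes involving $u$ are exactly those moved by $\gamma$. Indeed, $\gamma$ cannot permute the finitely many roots in $u$ of such a prime.

Let $p$ involve $u$, and represent it by an irreducible element of $F'[u]$. The \emph{polar part} $\pi^u_pf$ is the unique fraction $a/p^j$, with $a\in F'[u]$ and $\deg_ua<j\deg_up$, such that $f-a/p^j$ has no pole at $p$. Then
\[\pi_0^uf:=f-\sum_p\pi_p^uf\in P^u.\]
By uniqueness, $\pi_p^u$ is $F'$-linear and commutes with the $D_{x_i}$, and also with $D_t$ when $\partial_t=D_t$. For the same reason,
\begin{equation}\label{EQ:polar}
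\lambda\,\pi_p^u=\pi^u_{\lambda p}\,\lambda\quad(\lambda\in\Gamma),\qquad
\pi_p^u\pi_p^w=\pi_p^u\quad\text{if $p$ involves both $u$ and $w$.}
\end{equation}

\subsection{Residues along orbits}
For a closed subgroup $\Lambda\subset G$, put
\[\cE_\Lambda=\sum_iD_{x_i}F+\sum_{\lambda\in\Lambda}(\lambda-1)F,\qquad H_\Lambda=F/\cE_\Lambda .\]
Thus $\cE_G=\cE$, while $\cE_1=\sum_iD_{x_i}F$ for the trivial group. Each $H_\Lambda$ is a vector space over $k(t)$ on which $\Gamma$ and $\partial_t$ act. We use the same letter for a function and its class when the space is clear.

\begin{define}[Residue]\label{DEF:res}
Let $p\notin k[t]$ be a prime, and let $w$ be the first of the variables $x_1,\dots,x_n,y_1,\dots,y_m$ that it involves. The \emph{residue} of $f$ at $p$ with respect to $\Lambda$ is
\[\res_{\Lambda,p}f=\sum_{\lambda\in\Lambda/\Lambda_p}\pi_p^w(\lambda f)\ \in H_{\Lambda_p}.\]
\end{define}

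The sum is finite, and by~\eqref{EQ:polar} its class does not depend on the coset representatives. It vanishes for $f\in\cE_\Lambda$. Since $w\ne t$, we obtain a $k(t)$-linear map $H_\Lambda\to H_{\Lambda_p}$. This map commutes with $D_t$ when $\partial_t=D_t$, and
\begin{equation}\label{EQ:equiv}
\res_{\Lambda,\gamma p}(\gamma f)=\gamma\,\res_{\Lambda,p}f\qquad(\gamma\in\Gamma).
\end{equation}
For $n=0$ and $m=1$, it collects the discrete or $q$-discrete residues of~\cite{CS} of all multiplicities.

\begin{lemma}\label{LM:assemble}
Let $\Lambda\subset G$ be closed, and let $\gamma\in\Gamma$ be an axis with coordinate $u$. Let $p$ run through representatives of the $\Lambda$-orbits of primes that are moved by $\gamma$ and are not in $k[t]$. Choose representatives $f_p\in F$ of $\res_{\Lambda,p}f$, almost all zero. Then
\[f\equiv f_0+\sum_p\pi_p^uf_p\pmod{\cE_\Lambda}\]
with $f_0\in k(t)P^u$. If $\gamma\in G$, one can take $f_0=\pi_0^uf$.
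\end{lemma}
\begin{proof}
Let $f_0$ be the sum of $\pi_0^uf$ and the polar parts at the primes in $k[t]$ that involve $u$. There are no such primes if $\gamma\in G$. By~\eqref{EQ:polar}, the other polar parts satisfy
\[\pi^u_{\lambda^{-1}p}f=\lambda^{-1}\pi_p^u(\lambda f)\equiv\pi_p^u\pi_p^w(\lambda f)\pmod{\cE_\Lambda}.\]
Sum over $\lambda\in\Lambda/\Lambda_p$ and over $p$, and use that $\pi_p^u$ maps $\cE_{\Lambda_p}$ into itself.
\end{proof}

\subsection{Iterated residues}
Let $\Lambda\subset G$ be closed and nontrivial. Write $\Lambda=\langle\gamma\rangle\times\Lambda'$, where $\Lambda'$ is closed and $\gamma$ is an axis with coordinate $u$. Define $\res_\infty\colon H_\Lambda\to H_{\Lambda'}$ to be zero if $\gamma=S_u$, and to be the coefficient of $u^0$ in $\pi_0^uf$ if $\gamma=Q_u$. This is well defined, because taking that coefficient commutes with all our operators and kills $(\gamma-1)F$.

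Every element of $F'[u]$ lies in $(S_u-1)F$, and $F'u^j\subset(Q_u-1)F$ for $j\neq0$. Lemma~\ref{LM:assemble} therefore shows that the map
\begin{equation}\label{EQ:inj}
\bigl(\res_\infty,(\res_{\Lambda,p})_p\bigr)\colon\ H_\Lambda\longrightarrow H_{\Lambda'}\oplus\bigoplus_pH_{\Lambda_p}
\end{equation}
is injective. The groups on the right are closed and have smaller rank. Repeating the construction embeds $H_\Lambda$ in a direct sum of copies of $H_1$. We call representatives $h_1,\dots,h_s\in F$ of the finitely many components that can be nonzero the \emph{iterated residues} of $f$ with respect to $\Lambda$. Any choice of axes will do. The embedding is $k(t)$-linear, and it commutes with $D_t$ when $\partial_t=D_t$. This proves the following.

\begin{prop}\label{PROP:exact}
We have $f\in\cE_\Lambda$ if and only if all $h_i$ lie in $\cE_1$. If $\partial_t=D_t$ and $L\in k(t)\langle D_t\rangle$, then $L(f)\in\cE_\Lambda$ if and only if all $L(h_i)$ lie in $\cE_1$.
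\end{prop}

Membership in $\cE_1$ is Picard's Problem over $k(t,y)$. All the residues are computable, because orbits and stabilizers of primes are. To see this, write a prime as $\sum_\mu c_\mu p_\mu z^\mu$, where $z$ denotes the $q$-shifted variables, $c_\mu\in k$, and each $p_\mu$ is free of $z$ and monic for a degree order. Then $\Gamma_+$ changes only the $p_\mu$ and $\Gamma_\times$ only the $c_\mu$. So the shift and $q$-shift equivalence tests of~\cite[\S3]{CDF} and~\cite[Remark~4.4]{CDFW} apply.

\section{Algebraic surfaces}\label{SECT:surf}
The ordinary residues of a rational function of three variables are $2$-forms on algebraic surfaces. In this section we decide when such a form is exact.

Let $X$ be a smooth projective geometrically connected surface over a field $K$ of characteristic zero. Let $N(X)$ be the N\'eron--Severi group of $X_{\oK}$ modulo torsion. The Chern class embeds $N(X)\otimes\oK$ both in $H^2_{\dR}(X_{\oK})$ and in $H^1(X_{\oK},\Omega^1)$. We denote the first image by $\Alg(X)$.

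We use some standard effective constructions; see~\cite{Simpson,PTvL}. One can resolve singularities and find a point on each component of a Chow variety. One can also compute, in terms of \v Cech cocycles, the de Rham cohomology of smooth varieties, with its restriction maps, Hodge filtration, divisor classes and Gauss--Manin connection. These last computations reduce to coherent cohomology through the logarithmic de Rham complex.

The difficulty in testing membership in $\Alg(X)$ is that the coefficients of a linear combination of divisors might have large denominators. The following statement, proved in the Appendix, excludes this.

\begin{prop}\label{PROP:integral}
Let $K$ be a number field of discriminant $\Delta$, and assume that $\operatorname{Gal}(\oK/K)$ acts trivially on $N(X)$. Let $\cX$ be any flat projective model of $X$ over $\cO_K$. If the Chern class of $\xi\in N(X)\otimes K$ in $H^1(X,\Omega^1)$ comes from $H^1(\cX,\Omega^1_{\cX/\cO_K})$, then $2\Delta^2\xi\in N(X)\otimes\cO_K$.
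\end{prop}

\begin{lemma}\label{LM:nf}
Given $X$ over a number field $K$ and $\omega\in H^2_{\dR}(X)$, one can decide whether $\omega\in\Alg(X)$.
\end{lemma}
\begin{proof}
Embed $X$ in a projective space with coordinates $z_j$. Let $\eta$ be the hyperplane class, and let $\cX$ be the closure of $X$ over $\cO_K$. We compute an integer $d$ such that, if $\omega\in\Alg(X)$, then $\omega$ lies in the span of the curves of degree at most $d$. This suffices: that span is generated by one cycle from each component of the Chow varieties of degree at most $d$, so it is computable.

\emph{Step 1: the field.} The Galois group acts on $N(X)$ through a finite group. By Minkowski's lemma its order is at most $|\mathrm{GL}_{b}(\mathbb F_3)|$, where $b=\dim H^2_{\dR}(X)$. The action is unramified at the primes where $\cX$ is smooth, since $N(X)$ embeds in $\ell$-adic cohomology for every $\ell$. By Hermite's theorem there are finitely many extensions of $K$ with these bounds on degree and ramification, and they can be listed. Replacing $K$ by their compositum makes the action trivial.

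\emph{Step 2: denominators.} If $\omega$ is not in the step $\mathrm{Fil}^1$ of the Hodge filtration, the answer is no. Otherwise, represent its image in $H^1(X,\Omega^1)$ by a cocycle $(\omega_{jl})$ for the covering by the sets $U_j=\{z_j\neq0\}$. Multiply $\omega$ by an integer that clears the denominators in the $\omega_{jl}$ and in the identities expressing the cocycle condition. The cocycle then comes from $\cX$.

Suppose now that $\omega$ is the class of $\xi\in N(X)\otimes\oK$. Since $\xi$ is unique, it is Galois invariant and lies in $N(X)\otimes K$. Let $(e_i)$ be an integral basis of $\cO_K$. Proposition~\ref{PROP:integral} gives
\begin{equation}\label{EQ:Di}
2\Delta^2\xi=\sum_iD_i\otimes e_i,\qquad D_i\in N(X).
\end{equation}
The bounds below are computed from $X$ and $(\omega_{jl})$ alone.

\emph{Step 3: sizes.} By the Hodge index theorem,
\[\|D\|^2=2\,|D\cdot\eta|^2/\eta^2-D\cdot\overline D\]
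defines a norm on $N(X)\otimes\bC$, and $|D\cdot D'|\le\|D\|\,\|D'\|$. Fix an embedding $\tau\colon K\to\bC$, and give $X_\tau$ the Fubini--Study metric with class $\eta$. By the Hodge--Riemann relations, $\|D\|$ is the $L^2$-norm of the harmonic form of $D$. It is therefore at most the $L^2$-norm of any form in the same Dolbeault class.

Choose $a\ge1$ so that every $(z_l/z_j)^a\omega_{jl}$ is regular on $U_j$, and put $\rho_l=|z_l|^{2a}/\sum_j|z_j|^{2a}$. The smooth forms $\bar\partial\sum_l\rho_l\,\tau(\omega_{jl})$ on the $U_j$ glue to a form whose Dolbeault class is $\pm2\pi i\,(1\otimes\tau)\xi$. Up to a power of $\pi$, its pointwise norm is a continuous semialgebraic function on a compact set, defined over the real algebraic numbers. Tarski's algorithm gives an upper bound for it. The volume is $\eta^2/2$, so we obtain a bound for $\|(1\otimes\tau)\xi\|$. Doing this for every $\tau$ and inverting the matrix $(\tau e_i)$ in~\eqref{EQ:Di} gives a number $B$ with $\|D_i\|\le B$ for all $i$.

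\emph{Step 4: degrees.} We now have bounds for $|D_i^2|$, $|D_i\cdot\eta|$ and $|D_i\cdot K_X|$. By Riemann--Roch we can compute $c$ such that $\chi(D_i+c\eta)>0$ and $(K_X-D_i-c\eta)\cdot\eta<0$. By Serre duality, $D_i+c\eta$ is then the class of an effective divisor, of degree at most $B\|\eta\|+c\eta^2$. Take $d$ at least as large as this number and as $\eta^2$.
\end{proof}

Transcendental coefficients are handled by a standard use of the theorem of the fixed part.

\begin{lemma}\label{LM:fg}
Lemma~\ref{LM:nf} holds over every finitely generated field of characteristic zero.
\end{lemma}
\begin{proof}
We may assume that $X$ is the generic fiber of a smooth projective family over a smooth connected variety $S$ over $\overline{\bQ}$. Compute a basis of the smallest subspace $W\subset H^2_{\dR}(X)$ that contains $\omega$ and is stable under the Gauss--Manin connection. Divisor classes are horizontal, so $\omega\in\Alg(X)$ if and only if $W\subset\Alg(X)$. Shrink $S$ so that the basis spans a subbundle with connection, and choose $s\in S(\overline{\bQ})$. We claim that $W\subset\Alg(X)$ if and only if $W_s\subset\Alg(X_s)$. Lemma~\ref{LM:nf} decides the latter inclusion.

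After embedding the function field of $S$ in $\bC$, both $s$ and the generic point become points of $S(\bC)$. So it suffices to show that if $W_z\subset N(X_z)\otimes\bC$ holds at one $z\in S(\bC)$, then it holds at all of them. Let $V\subset H^2(X_z,\bQ)$ be the intersection of the monodromy translates of $N(X_z)\otimes\bQ$. As $W_z$ is stable under monodromy, $W_z\subset V\otimes\bC$. On $V$, monodromy preserves a lattice and the norm of Step~3, so it acts through a finite group. On a finite \'etale cover of $S$, the elements of $V$ extend to global flat sections that have type $(1,1)$ at one point. They have this type everywhere by the theorem of the fixed part~\cite[\S4.1]{HodgeII}. By the Lefschetz $(1,1)$ theorem, they are rational divisor classes on every fiber.
\end{proof}

\begin{theorem}\label{THM:picard}
Picard's Problem is decidable for $n\le3$.
\end{theorem}
\begin{proof}
Taking the residue at $x_{n+1}=0$ shows that $h$ and $h/x_{n+1}$ give the same answer, so let $n=3$. We may take $K$ algebraically closed, since $\oK(x)=\oK\otimes_KK(x)$. We first pass to residues in $x_3$, as in~\cite{CKS}. Hermite reduction gives an isomorphism
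\[K(x)/D_{x_3}K(x)\ \cong\ \bigoplus_p E_p,\qquad E_p=K(x_1,x_2)[x_3]/(p),\]
where $p$ runs through the monic irreducible polynomials in $x_3$. It commutes with $D_{x_1}$ and $D_{x_2}$. Hence $h$ is a sum of derivatives if and only if, for each of its residues $a\in E_p$, the form $\alpha=a\,dx_1\wedge dx_2$ is the differential of a $1$-form over $E_p$.

Choose a smooth projective model $X$ of $E_p$ and a dense affine open set $U$ on which $\alpha$ is regular. The condition on $\alpha$ says that its class in $H^2_{\dR}(U)$ vanishes on some dense affine open $U'\subset U$. By the Gysin sequence, the kernel of $H^2_{\dR}(U)\to H^2_{\dR}(U')$ is spanned by the classes of the curves in $U\setminus U'$. So the condition is that $[\alpha]$ be the restriction of an element of $\Alg(X)$.

If $[\alpha]$ is not in the image of $H^2_{\dR}(X)$, the condition fails. Otherwise, compute a preimage $\omega$. It is unique modulo $\Alg(X)$, again by the Gysin sequence, and Lemma~\ref{LM:fg} decides whether $\omega\in\Alg(X)$.
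\end{proof}

\section{Telescopers}\label{SECT:tele}
We return to arbitrary $n$ and $m$. The telescopers of $f$, together with $0$, form the annihilator of its class in $H_G$. If this left ideal is nonzero, its monic generator is the \emph{minimal telescoper}.

\subsection{Existence of telescopers}
\subsubsection{Telescopers in $S_t$ or $Q_t$}
Let $\partial_t\in\{S_t,Q_t\}$. For the induction we consider all closed subgroups $\Lambda\subset\Gamma$, and put $\Lambda^0=\Lambda\cap G$.

\begin{define}
If $\Lambda\not\subset G$, a class $v\in H_{\Lambda^0}$ is \emph{$\Lambda$-finite} when its $\Lambda$-orbit spans a space of finite dimension over $k(t)$. If $\Lambda\subset G$, only the zero class is called $\Lambda$-finite. Let $\mathcal S_\Lambda$ be the $k(t)$-span of all $g\in F$ such that $\gamma g\in q^{\bZ}g$ for some axis $\gamma\in\Lambda\setminus G$, which may depend on $g$.
\end{define}

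A function has a telescoper exactly when it is $\Gamma$-finite.

\begin{theorem}\label{THM:shift}
Let $\Lambda\subset\Gamma$ be closed, and let $\gamma\in\Lambda\setminus G$ be an axis. For $f\in F$ the following are equivalent.
\begin{enumerate}
\item[(a)] The class of $f$ in $H_{\Lambda^0}$ is $\Lambda$-finite.
\item[(b)] For every prime $p\notin k[t]$ moved by $\gamma$, the residue $\res_{\Lambda^0,p}f$ is $\Lambda_p$-finite.
\item[(c)] $f\in\mathcal S_\Lambda+\cE_{\Lambda^0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on the rank of $\Lambda$. For closed subgroups of $G$, statements (a) and (c) are equivalent by definition. We abbreviate $\res_{\Lambda^0,p}$ to $\res_p$.

(a)$\Rightarrow$(b). Let $W\subset H_{\Lambda^0}$ be the span of the orbit of $f$. By~\eqref{EQ:equiv}, the finite-dimensional space $\res_pW$ is stable under $\Lambda_p$. This proves the claim if $\Lambda_p\not\subset G$. If $\Lambda_p\subset G$, the primes $\gamma^jp$ with $j\in\bZ$ lie in distinct $\Lambda^0$-orbits. Representatives of a basis of $W$ have poles in only finitely many orbits, so $\res_{\gamma^jp}W=0$ for some $j$. Then $\gamma^j\res_pf=\res_{\gamma^jp}(\gamma^jf)=0$, and so $\res_pf=0$.

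(b)$\Rightarrow$(c). Let $u$ be the coordinate of $\gamma$ and $F'$ its fixed field. The ring $R=k(t)P^u$ consists of the functions whose only poles involving $u$ are primes in $k[t]$. We have $R\subset\mathcal S_\Lambda$. Indeed, if $\gamma=Q_u$, then $F'u^j$ consists of eigenfunctions of $\gamma$. If $\gamma=S_u$, then $\gamma t=t+N$ with $N\neq0$, so $t-Nu\in F'$ and $P^u=F'[t]$.

By Lemma~\ref{LM:assemble}, it remains to represent each $\res_pf$ by a function $f_p$ with $\pi_p^uf_p\in\mathcal S_\Lambda$. The group $\Lambda_p$ is closed and does not contain $\gamma$, so it has smaller rank. By induction we can take $f_p=\sum_ir_ig_i$, where $r_i\in k(t)$ and $\gamma_ig_i=q^{s_i}g_i$ for axes $\gamma_i\in\Lambda_p\setminus G$. Since $\gamma_i$ fixes $p$, it commutes with $\pi_p^u$. Hence $\pi_p^ug_i\in\mathcal S_\Lambda$. The difference
\[\pi_p^u(r_ig_i)-r_i\,\pi_p^ug_i\]
has no pole at $p$, and its other poles involving $u$ are poles of $r_i$. It therefore lies in $R$, and $\pi_p^uf_p\in\mathcal S_\Lambda$.

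(c)$\Rightarrow$(a). Let $g$ be an eigenfunction of $\gamma'\in\Lambda\setminus G$. The subgroup $\Lambda^0\times\langle\gamma'\rangle$ has finite index in $\Lambda$ and acts on the class of $g$ by scalars. So $g$ is $\Lambda$-finite. The $\Lambda$-finite classes form a vector space over $k(t)$.
\end{proof}

Taking $\Lambda=\Gamma$ and writing out the eigenfunctions gives a closed form.

\begin{cor}\label{COR:form}
For $\partial_t\in\{S_t,Q_t\}$, a function $f\in F$ has a telescoper if and only if
\[f\equiv r_1g_1+\dots+r_sg_s\pmod\cE\]
with $r_i\in k(t)$ and each $g_i\in F$ of the following form.
\begin{enumerate}
\item[(i)] If $\partial_t=S_t$, then $g_i\in k(x,y_1+a_1t,\dots,y_m+a_mt)$. The $a_j$ are rational numbers depending on $i$, and $a_j=0$ whenever $y_j$ is $q$-shifted.
\item[(ii)] If $\partial_t=Q_t$, then $g_i$ is homogeneous for a system of integer weights depending on $i$. The weight of $t$ is nonzero, and the weights of the continuous and the shifted variables are zero.
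\end{enumerate}
\end{cor}

\begin{example}
Take the operators $S_t$, $D_x$, $S_{y_1}$ and $Q_{y_2}$. The function $1/(x^2+(t+y_1)y_2)$ has the form (i), and $S_t-1$ is a telescoper. The prime $p=x^2+ty_1+y_2$ has trivial stabilizer. The residue of $1/p$ at $p$ is $1/p$, which is not a derivative in $x$. So $1/p$ has no telescoper.
\end{example}

\subsubsection{Telescopers in $D_t$}
Let $\partial_t=D_t$ and $C=k(y)$. Then $H_1$ is a vector space over $C(t)$. We need the regularity theorem for the Gauss--Manin connection~\cite[II.4.1 and II.7.9]{Deligne} in the following form, which carries over from $\bC$ to $k$ by the Lefschetz principle.
\begin{quote}
For nonzero $b\in C(t)[x]$, the space $C(t)[x,1/b]\big/\sum_iD_{x_i}C(t)[x,1/b]$ has finite dimension over $C(t)$. Let $Z$ be a prime divisor of $\mathbb A^1_t\times\bP^m_y$, with local ring $\cO_Z$. Then this space is spanned by a finitely generated $\cO_Z$-submodule that is stable under all vector fields regular along $Z$ and tangent to $Z$.
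\end{quote}
In particular, the class of each $h\in F$ in $H_1$ has a monic annihilator $L_h\in C(t)\langle D_t\rangle$ of minimal order, its \emph{Picard--Fuchs operator}.

Call an operator of order $r$ over $\oC(t)$ \emph{holomorphic at} $\beta\in\oC$ if it has $r$ independent solutions in $\oC[[t-\beta]]$. Thus $\beta$ is an ordinary point or an apparent singularity. If $L=QM$ is holomorphic at $\beta$, then so is $M$, because $M$ maps the solutions of $L$ into a space of dimension at most $\operatorname{ord}Q$. The least common left multiple (LCLM) of two operators holomorphic at $\beta$ is holomorphic at $\beta$ as well, by the dimension formula for the sum of their solution spaces.

\begin{theorem}\label{THM:diff}
Let $h_1,\dots,h_s$ be the iterated residues of $f\in F$ with respect to $G$. Then $f$ has a telescoper in $k(t)\langle D_t\rangle$ if and only if every $L_{h_i}$ is holomorphic at every $\beta\in\oC\setminus k$.
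\end{theorem}
\begin{proof}
By Proposition~\ref{PROP:exact} and the existence of LCLMs, $f$ has a telescoper if and only if the class of each $h=h_i$ in $H_1$ is annihilated by a nonzero operator over $k(t)$. Such an operator has no singular point outside $k$, and $L_h$ divides it on the right. This proves necessity.

For sufficiency, let $r$ be the order of $L_h$. In $H_1$ write
\[D_t^ih=\sum_{j<r}a_{ij}D_t^jh\qquad(i\ge0,\ a_{ij}\in k(t,y)).\]
View the $a_{ij}$ as rational functions on $\bP^m$ over $k(t)$. We show that their polar divisors have a common bound. Then they all lie in one space of finite dimension over $k(t)$, and the classes $D_t^ih$ are linearly dependent over $k(t)$, as required.

Let $Z$ be a prime divisor of $\bP^m_{k(t)}$. Its local ring is stable under $D_t$. So if the coefficients of $L_h$ have no pole along $Z$, neither have the $a_{ij}$. Finitely many $Z$ remain, and they are of two kinds.

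Suppose that $Z$ is defined over $k$; this includes the hyperplane at infinity. Then $D_t$ is tangent to $Z$. Apply the regularity theorem to the denominator $b$ of $h$, and take the image of the resulting module in $H_1$. Multiplying it by a negative power of a local equation of $Z$ in $k(y)$, we obtain a finitely generated $\cO_Z$-module that contains $h$ and is stable under $D_t$. This bounds the poles of the $a_{ij}$ along $Z$.

Otherwise $Z$ is given by an irreducible polynomial involving both $t$ and $y$. Let $\beta\in\oC\setminus k$ be one of its roots in $t$. The order of a function along $Z$ is its order at $t=\beta$. Let $\phi_1,\dots,\phi_r\in\oC[[t-\beta]]$ be independent solutions of $L_h$. Since $L_h$ divides $D_t^i-\sum_ja_{ij}D_t^j$ on the right, we have $\phi_l^{(i)}=\sum_ja_{ij}\phi_l^{(j)}$ for all $l$. By Cramer's rule, the order of the pole of $a_{ij}$ is at most the order of vanishing of the Wronskian of the $\phi_l$.
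\end{proof}

\begin{example}
Let $n=2$, let $y$ be a single shifted variable, and put
\[f_1=\frac1{x_2^2-y\,x_1(x_1-1)(x_1-t)},\qquad f_2=\frac1{x_2^2-x_1(x_1-1)(x_1-ty)}.\]
Both denominators have trivial stabilizer, so each function is its own iterated residue. The Picard--Fuchs operators are Legendre's, in the variables $t$ and $ty$ respectively. The second has a logarithmic singularity at $t=1/y$. Thus $f_1$ has a telescoper and $f_2$ has none.
\end{example}

\subsection{Deciding existence}
Theorem~\ref{THM:diff} is not yet an algorithm. Finding $L_h$ requires finding linear relations in $H_1$, whereas Picard's Problem only tests a given class for zero. The next lemma lets us do without $L_h$.

\begin{lemma}\label{LM:flat}
Let $L\in C(t)\langle D_t\rangle$ be monic. Among its monic right factors over $\oC(t)$ that are holomorphic at all points outside $k$, there is one, $L^\flat$, that is a left multiple of all the others. It can be computed.
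\end{lemma}
\begin{proof}
These factors are closed under LCLMs, so $L^\flat$ is the one of largest order. There is a computable bound for the degrees of the coefficients of all monic right factors of $L$; see~\cite[\S4.2]{vdPS} and~\cite{BRS}. Hence the factors $M$ of a given order $r$ are parametrized by a computable constructible set over $\oC$. By quantifier elimination, it suffices to express holomorphy of $M$ as a first-order condition at each of the finitely many singular points $\beta\notin k$ of $L$.

Let $V$ be the space of solutions of $L$ in $\oC[[t-\beta]]$. A basis of $V$ can be computed to any precision, and the condition is that $M$ have a kernel of dimension $r$ on $V$. If $V=0$, then $L^\flat=1$. Otherwise let $e$ be the largest integer exponent of $L$ at $\beta$. Write $L=QM$ and $M=\sum_ic_iD_t^i$, and put $\nu=\min_i(\operatorname{ord}_\beta c_i-i)\le0$. The indicial polynomials satisfy $I_L(z)=I_Q(z+\nu)I_M(z)$. If $\phi\in V$ and $M\phi\neq0$, then the order of $M\phi$ is a root of $I_Q$, and hence is at most $e+\nu\le e$. So $M\phi=0$ if and only if its terms of order at most $e$ vanish. This is a finite system of linear equations for $\phi$, and we require it to have corank $r$.
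\end{proof}

\begin{lemma}\label{LM:pad}
Let $v$ be one of the $x_i$ or $y_j$, and let $g\in F$ be free of $v$. The telescopers of $g/(v-1)$ are those of $g$ for the type with $v$ deleted.
\end{lemma}
\begin{proof}
A telescoping relation for $g$ can be divided by $v-1$. Conversely, apply the continuous, discrete or $q$-discrete residue of multiplicity one at $v=1$~\cite[\S2]{CS}. It is linear over the field of the other variables and commutes with their operators. It kills the summand of $\cE$ belonging to $v$ and sends $1/(v-1)$ to $1$.
\end{proof}

\begin{theorem}\label{THM:equiv}
Fix a type that is not purely differential. An algorithm for Picard's Problem in $n$ variables yields one for the Existence Problem of this type, and conversely.
\end{theorem}
\begin{proof}
Assume an algorithm for Picard's Problem. By Proposition~\ref{PROP:exact}, we can test membership in every $\cE_\Lambda$. For $\partial_t\in\{S_t,Q_t\}$, apply Theorem~\ref{THM:shift}(b) recursively, starting with $\Lambda=\Gamma$. Each step produces finitely many residues and lowers the rank, and each branch ends in such a membership test.

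For $\partial_t=D_t$, take each iterated residue $h$ and find some monic $L\in C(t)\langle D_t\rangle$ with $L(h)\in\cE_1$. One exists, so exhaustive search finds it. The operator $L_h$ divides $L$ on the right and remains minimal over $\oC(t)$. It is holomorphic outside $k$ if and only if it divides $L^\flat$. This holds if and only if $L^\flat(h)$ is a sum of derivatives in $\oC(t)(x)$, which is an instance of Picard's Problem. Now use Theorem~\ref{THM:diff}.

For the converse, let $n\ge1$ and $h\in k(x)$. Specializing $t$ and $y$ shows that $h$ is a sum of derivatives in $k(x)$ if and only if $h\in\cE_1$. We give a function $f$ that has a telescoper exactly in this case. By Lemma~\ref{LM:pad}, we may assume that $m=0$ if $\partial_t\neq D_t$, and that $m=1$ if $\partial_t=D_t$.

In the first case take $f=h(x_1,\dots,x_{n-1},x_n+t)$. It is exact if and only if $h$ is. Suppose that $f$ has a telescoper. Each pole $p$ of $f$ that involves $x_n$ also involves $t$, so $\Gamma_p=1$. Theorem~\ref{THM:shift}(b) and~\eqref{EQ:polar} give $\pi_p^{x_n}f\in\cE_1$. The rest of $f$ is a polynomial in $x_n$, so $f$ is exact.

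In the second case take $f=h/p$ with $p=y_1-t$. For nonzero $L\in k(t)\langle D_t\rangle$, we have $\res_{G,p}L(f)=L(1/p)\,h$ in $H_1$, and $L(1/p)$ is a nonzero element of $k(t,y_1)$. So a telescoper forces $h\in\cE_1$. Conversely, $f$ is exact if $h\in\cE_1$.
\end{proof}

Combining this with Proposition~\ref{PROP:exact} and Theorem~\ref{THM:picard}, we obtain the following.

\begin{cor}
For every type with $n\le3$ and arbitrary $m$, one can decide whether $f\in F$ is exact and whether it has a telescoper. In particular, this covers all types for rational functions of four variables.
\end{cor}

\begin{remark}\label{RE:open}
Every rational top form on a variety of dimension $n-1$ is the residue of a rational function of $n$ variables. So for $n=4$, Picard's Problem includes deciding whether a class in the third de Rham cohomology of a smooth projective threefold is supported on a divisor. Such classes are the subject of the generalized Hodge conjecture, and the proof of Lemma~\ref{LM:nf} does not apply to them. By Theorem~\ref{THM:equiv}, any algorithm for the Existence Problem with $n\ge4$, outside the purely differential types, would have to decide this question.
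\end{remark}

\subsection{Characterization of telescopers}
Let $\partial_t\in\{S_t,Q_t\}$ and $n+m\ge1$. If no $\sigma_j$ is of the same kind (shift or $q$-shift) as $\partial_t$, put $\mathcal Z=\{1\}$. Otherwise, let $\mathcal Z$ be the group of roots of unity if $\partial_t=S_t$, and the group of $\zeta\in k^*$ having a positive power in $q^{\bZ}$ if $\partial_t=Q_t$.

\begin{theorem}\label{THM:char}
A monic operator of positive order in $k(t)\langle\partial_t\rangle$ is the minimal telescoper of some $f\in F$ if and only if it is an LCLM of operators
\begin{equation}\label{EQ:first}
\partial_t-\zeta\,\frac{\partial_t(r)}{r},\qquad \zeta\in\mathcal Z,\ r\in k(t)^*.
\end{equation}
Hence a nonzero operator is a telescoper of a function that is not exact if and only if it has a right factor of the form~\eqref{EQ:first}.
\end{theorem}
\begin{proof}
Suppose that $e_1,\dots,e_s\in H_G$ are linearly independent over $k(t)$ and that $\partial_te_i=\zeta_ie_i$. For $r_i\in k(t)^*$, the minimal telescoper of $\sum_ir_ie_i$ is then the LCLM of the operators~\eqref{EQ:first} for the pairs $(\zeta_i,r_i)$.

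Let $g$ be one of the functions in Corollary~\ref{COR:form}. In $H_G$ it satisfies $\partial_t^Ng=cg$ for some $N\ge1$, with $c=1$ for $S_t$ and $c\in q^{\bZ}$ for $Q_t$. If $\mathcal Z=\{1\}$, then we can take $N=1$, and dividing $g$ by a power of $t$ makes $c=1$. Thus every class with a telescoper lies in the $k(t)$-span of the eigenvectors with eigenvalues in $\mathcal Z$. Choosing a basis among these eigenvectors proves necessity.

For sufficiency we need independent eigenvectors with prescribed eigenvalues in $\mathcal Z$. By Lemma~\ref{LM:pad}, we may assume that there is only one variable $v$ besides $t$, of the same kind as $t$ if $\mathcal Z\neq\{1\}$. If $\mathcal Z=\{1\}$, use $e=1/(v-a)$ with $a\in k^*$. Otherwise use $e=\sum_{j=0}^{N-1}\zeta^{-j}\partial_t^jg$, where
\[g=\frac1{Nv-t-a}\quad(\partial_t=S_t,\ \zeta^N=1),\qquad
g=\frac{v^{N+l}}{v^N-at}\quad(\partial_t=Q_t,\ \zeta^N=q^l).\]
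In $H_G$ we have $\partial_t^Ng=\zeta^Ng$, so $\partial_te=\zeta e$. The poles of $e$ lie in distinct $G$-orbits. Choose the constants $a$ for the different eigenvectors so that all their poles lie in distinct orbits. Taking residues shows that the eigenvectors are independent.
\end{proof}

\begin{remark}
Theorem~4.21 in the March 2012 version of~\cite{CS} states that, for the pair $(S_t,S_y)$, every telescoper of a non-summable function has a nonzero rational solution. This needs the correction above. The function
\[f=\frac1{2y-t}-\frac1{2y-t-1}\]
is not summable, and $(S_t+1)f=(S_y-1)\frac1{2y-t-2}$. But $S_t+1$ has no nonzero rational solution.
\end{remark}

\section*{Appendix}
We prove Proposition~\ref{PROP:integral} by comparing Chern classes in Hodge and \'etale cohomology. The comparison map is an integral Hodge--Tate map built from the cotangent complex $\bL$. The construction follows Fontaine~\cite{Fontaine}, Beilinson~\cite{Beilinson}, and Bhatt, Morrow and Scholze~\cite[\S8.2]{BMS}. We give it in a form that applies to an arbitrary model.

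From now on $p$ is a prime number. Let $E$ be a finite extension of $\bQ_p$, with ring of integers $\cO$ and different $\mathfrak d$. Let $\oO$ be the ring of integers of $\overline E$, with maximal ideal $\mathfrak m$, and normalize the valuation by $v(p)=1$. Put
\[\fa=\Bigl\{a\in\overline E\ :\ v(a)\ge-v(\mathfrak d)-\frac1{p-1}\Bigr\}.\]
This is a free $\oO$-module of rank one that contains $\oO$. Let $\cX$ be flat and projective over $\cO$, with smooth generic fiber $X$. Let $Y$ be the adic space of $X$ over $\bC_p$, with its pro-\'etale site and its sheaf $\cO^+$. We use three published results.
\begin{enumerate}
\item[(A)] We have $\bL_{\oO/\cO}=\Omega^1_{\oO/\cO}$. This module is $p$-divisible, and its $p^s$-torsion is isomorphic to $\fa\otimes_{\bZ}\mu_{p^s}$, with $d\zeta/\zeta$ corresponding to $1\otimes\zeta$ (\cite[Th\'eor\`eme~$1'$]{Fontaine}, \cite[\S1.3]{Beilinson}).
\item[(B)] Affinoid perfectoid objects form a basis of the site~\cite[\S4]{Scholze}, and the cotangent complex of a map of perfectoid rings vanishes modulo $p$~\cite[Lemma~3.14]{BMS}. Consequently $\bL_{\cO^+/\oO}\otimes^L_{\bZ}\bZ/p^s=0$.
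\item[(C)] The map $H^i_{\text{\'et}}(X_{\overline E},\bZ/p^s)\otimes_{\bZ}\oO\to H^i(Y,\cO^+/p^s)$ has kernel and cokernel killed by $\mathfrak m$. This is~\cite[Theorem~5.1]{Scholze} for $s=1$, and follows for all $s$ by induction.
\end{enumerate}

For a sheaf of $\cO$-algebras $\mathcal R$, the map $d\log\colon\mathcal R^*\to\Omega^1_{\mathcal R/\cO}$ lifts naturally to a map $\mathcal R^*\to\bL_{\mathcal R/\cO}$ in the derived category. To define the lift, take the standard free simplicial resolution $M_\bullet$ of the abelian sheaf $\mathcal R^*$, and apply $d\log$ in the ind-smooth group algebras $\cO[M_\bullet]$, which map to $\mathcal R$. In particular, a line bundle $M$ on $\cX$ has a Chern class $c_1(M)\in H^1(\cX,\bL_{\cX/\cO})$.

\begin{lemma}\label{LM:theta}
For each $s\ge1$ there is an $\cO$-linear map
\[\theta\colon H^1(\cX,\bL_{\cX/\cO})\longrightarrow H^2\bigl(Y,\ \cO^+\otimes_{\oO}\fa\otimes_{\bZ}\mu_{p^s}\bigr)\]
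that sends each $c_1(M)$ to the image of the \'etale Chern class of $M$ in $H^2_{\text{\'et}}(X_{\overline E},\mu_{p^s})$, under the map induced by $\zeta\mapsto1\otimes1\otimes\zeta$.
\end{lemma}
\begin{proof}
The sheaf $\cO^+$ is flat over $\oO$. By (A), (B) and the transitivity triangle for $\cO\to\oO\to\cO^+$,
\[\bL_{\cO^+/\cO}\otimes^L_{\bZ}\bZ/p^s\ \cong\ \bigl(\cO^+\otimes_{\oO}\fa\otimes_{\bZ}\mu_{p^s}\bigr)[1].\]
Since $\cX$ is proper, specialization gives a morphism of ringed topoi $(Y,\cO^+)\to(\cX,\cO_{\cX})$. Define $\theta$ as pullback along it, followed by reduction modulo $p^s$.

The sheaf $(\cO^+)^*$ is $p$-divisible, because extracting a root of a unit is a finite \'etale covering in characteristic zero. Hence $(\cO^+)^*\otimes^L\bZ/p^s=\mu_{p^s}[1]$. The induced map $H^1(Y,(\cO^+)^*)\to H^2(Y,\mu_{p^s})$ is the Kummer map, which defines the \'etale Chern class. Modulo $p^s$, the map $d\log$ for $\cO^+$ is thus a map between two sheaves placed in degree $-1$. By naturality with respect to $\oO\to\cO^+$ and by (A), it is $\zeta\mapsto1\otimes1\otimes\zeta$. Naturality of $d\log$ under pullback from $\cX$ now gives the assertion, after a change of sign of $\theta$ if conventions require it.
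\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:integral}]
Since the Galois action is trivial, taking norms shows that $N(X)\otimes\bQ$ is spanned by line bundles defined over $K$. Write $\xi=\sum_i[M_i]\otimes a_i$, with $M_i$ very ample on $X$ and $a_i\in K$. Replace $\cX$ by the closure of $X$ in the product of $\cX$ with the projective spaces of the $M_i$. The hypothesis is preserved by pullback, and the $M_i$ now extend to $\cX$.

Let $E$ be the completion of $K$ at a prime above $p$, and extend scalars to $\cO$. The fibers of $\cX$ have dimension two, so its quasi-coherent cohomology vanishes in degrees above two. Hence $H^2(\cX,\tau^{\le-1}\bL_{\cX/\cO})=0$, and
\[H^1(\cX,\bL_{\cX/\cO})\longrightarrow H^1(\cX,\Omega^1_{\cX/\cO})\]
is surjective. It becomes an isomorphism after inverting $p$, because $X$ is smooth. By hypothesis, there is therefore a class $\tilde\omega\in H^1(\cX,\bL_{\cX/\cO})$ such that, for large $s$, the elements $b_i=p^sa_i$ lie in $\cO$ and
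\[p^s\tilde\omega=\sum_ib_i\,c_1(M_i).\]
Apply Lemma~\ref{LM:theta} with this $s$. The left side maps to zero. By (C), the element
\[\sum_ic_1^{\text{\'et}}(M_i)\otimes b_i\ \in\ H^2_{\text{\'et}}(X_{\overline E},\mu_{p^s})\otimes_{\bZ}\fa\]
is killed by $\mathfrak m$.

The Kummer sequence embeds $\operatorname{NS}(X_{\overline E})/p^s$ in $H^2_{\text{\'et}}(X_{\overline E},\mu_{p^s})$, and $\fa$ is flat over $\bZ$. So $\sum_i[M_i]\otimes b_i$ is killed by $\mathfrak m$ in $\operatorname{NS}(X_{\overline E})\otimes\fa/p^s\fa$. Projecting to $N(X)$ gives $\mathfrak m\,p^s\xi\subset N(X)\otimes p^s\fa$. Thus each coordinate $c\in K$ of $\xi$ in a basis of $N(X)$ satisfies
\[v(c)\ \ge\ -v(\mathfrak d)-\frac1{p-1}.\]
If $p\nmid2\Delta$, then $v$ takes integer values on $K^*$ and $v(c)>-1$, so $v(c)\ge0$. If $p\mid2\Delta$, then $v(\mathfrak d)\le v(\Delta)$ and $1/(p-1)\le v(2\Delta)$. In both cases $v(2\Delta^2c)\ge0$. This holds at every prime of $K$, so $2\Delta^2c\in\cO_K$.
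\end{proof}

\end{document}
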